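\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
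\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Homotopy Types of Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the classifying spaces of categories of models of complete first-order theories. The suspension of every finite connected complex is such a space, for an $\omega$-categorical theory. A sequence of finitely generated groups, abelian from the second term on, is the sequence of homotopy groups of such a space if and only if its first term is finite. A finite connected complex is a homotopy retract of such a space if and only if its fundamental group is finite.
\end{abstract}
\maketitle

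\section{Introduction}

For a complete first-order theory $T$, let $\Mod(T)$ be the category of its models and elementary embeddings. Campion, Cousins and Ye \cite{ccy} identified the fundamental group of the classifying space $|\Mod(T)|$ with the Lascar group of $T$. Call a space \emph{realized} if it is homotopy equivalent to $|\Mod(T)|$ for some complete $T$. The following is \cite[Question 5.1]{ccy}, and it is the part of \cite[Question 1.1]{cy} left open there.

\begin{question}\label{q:main}
Which homotopy types are realized?
\end{question}

The main theorem of Campion and Ye \cite{cy} settles the infinitary analogue: every homotopy type is the classifying space of an abstract elementary class with amalgamation and no maximal models. Much less was known for elementary classes. The examples computed in \cite{ccy} are aspherical, and the only non-aspherical example that we know of in the literature is $\mathbb{CP}^\infty$, which is realized by dense cyclic orders \cite{cy2}. See \cite{haine} for a condensed refinement of $|\Mod(T)|$.

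In this paper we prove the following.
\begin{enumerate}
\item The suspension of every finite connected complex is realized by an $\omega$-categorical theory (Corollary \ref{cor:susp}). So the abstract elementary class of \cite{cy} can be taken to be elementary for every finite connected complex, after one suspension.
\item A connected space with finitely generated homotopy groups and injective rational Hurewicz maps in degrees $\geq 2$ is realized if and only if its fundamental group is finite (Theorem \ref{thm:em}). This determines which sequences of finitely generated groups are the homotopy groups of a theory (Corollary \ref{cor:groups}).
\item A finite connected complex is a homotopy retract of a realized space if and only if its fundamental group is finite (Theorem \ref{thm:retract}).
\end{enumerate}
The ``only if'' statements are a direct combination of known theorems (Proposition \ref{prop:obstruction}). Our work lies in the constructions. The natural common extension of (1) and (3) is that every finite connected complex with finite fundamental group is realized. We do not prove this, and we leave it as Question \ref{q:open}.

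The proofs of (1) and (2) use a weak filling condition on a simplicial set $S$ which produces a theory with classifying space $S$. The passage from all structures to generic ones in that argument generalizes a step of \cite{cy2}. We build simplicial sets satisfying the condition from trees whose nodes carry further trees. Similar objects occur in the theory of Jordan groups \cite{an,bm}. For (2) we pass to probability measures, in the spirit of Keisler's randomization \cite{keisler}. For (3) we glue simplices into contractible complexes, as in \cite{cy}, and choose paths in them which merge quickly, in the spirit of the canonical representatives of Rips and Sela \cite{rs}. Section \ref{sec:examples} contains examples.

\subsection*{Conventions}
As in \cite{cy}, models are small with respect to a fixed inaccessible cardinal, which is only a convenience. We identify a category with its nerve and a simplicial set with its realization. A space is \emph{admissible} if it is connected, its fundamental group is finite, and its homotopy groups are finitely generated. A map of admissible spaces is a \emph{rational equivalence} if it is an isomorphism on $\pi_n\otimes\QQ$ for all $n\geq 2$. If its target is simply connected, then its homotopy fiber is connected and has finite homotopy groups.

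\section{Background in simplicial homotopy theory}

We use Quillen's Theorems A and B \cite{quillen}, and Thomason's theorem \cite{thomason} that the Grothendieck construction of a diagram of categories is its homotopy colimit. In particular, a Grothendieck fibration or opfibration with contractible fibers is a weak equivalence.

\begin{lem}\label{lem:poset}
Let $\cM\subseteq\cA$ be a full subcategory. Suppose that every functor from a finite poset to $\cA$ has a natural transformation to a functor with values in $\cM$. Then the inclusion is a weak equivalence.
\end{lem}
\begin{proof}
By simplicial approximation \cite[III.4]{gj}, a map $(D^n,S^{n-1})\to(\cA,\cM)$ is homotopic to a functor of pairs of finite posets $(\sd^k\Delta[n],\sd^k\partial\Delta[n])\to(\cA,\cM)$. Since $\cM$ is full, the natural transformation is a homotopy of pairs to a map into $\cM$.
\end{proof}

\begin{fact}[Minimal fibrations {\cite[I.10]{gj}}]\label{fact:minimal}
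Let $K$ be a simplicial set, and let $X\to K$ be a map of spaces whose homotopy fibers are connected and have finite homotopy groups. Then the map is represented by a Kan fibration $K'\to K$ with finitely many simplices over each simplex and one vertex over each vertex.
\end{fact}

\begin{fact}[\cite{dt,kallel}]\label{fact:sp}
Let $S$ be a simply connected pointed simplicial set. The connectivity of the map $\SP^L(S)\to\tilde\ZZ[S]$, from the $L$-th symmetric product to the reduced free abelian group, tends to infinity with $L$.
\end{fact}

\begin{fact}[Serre \cite{serre}]\label{fact:serre}
A simply connected space with finitely generated homology groups is admissible. A map of such spaces which is an isomorphism on rational homology is a rational equivalence. If $Y$ is a finite complex and $n$ is odd, then every class in $H^n(Y;\ZZ)$ has a multiple, by a nonzero integer, which is the pullback of the generator along a map $Y\to S^n$.
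\end{fact}

\begin{lem}\label{lem:W}
For every admissible space $X$ there are a connected, levelwise finite Kan complex $W$ and a map $W\to X$ which is surjective on $\pi_1$.
\end{lem}
\begin{proof}
Let $X_n$ be the Postnikov truncations. We construct compatible maps $W_n\to X_n$, where $W_n$ has finite homotopy groups, starting from $W_1=X_1$. The obstruction to lifting $W_{n-1}\to X_{n-1}$ is a class $\kappa\in H^{n+1}(W_{n-1};\pi_nX)$, with local coefficients. This group is finite.

Let $\pi'$ be $\pi_nX$ modulo its torsion subgroup $\pi''$. The image of $\kappa$ with coefficients in $\pi'$ is the Bockstein of a class in $H^n(W_{n-1};\pi'/N)$ for some $N\geq1$. That class dies on the total space of a fibration with fiber $K(\pi'/N,n-1)$. There $\kappa$ comes from a class with coefficients in $\pi''$, which dies on a further fibration with fiber $K(\pi'',n)$. Let $W_n$ be the resulting space.

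The fiber of $W_n\to W_{n-1}$ is $(n-2)$-connected, so the homotopy groups of the tower stabilize and the maps on $\pi_1$ are surjective. Take for $W$ a minimal Kan complex equivalent to its homotopy limit.
\end{proof}

\section{Simplicial sets and first-order theories}

We begin with the obstruction.

\begin{prop}\label{prop:obstruction}
For a complete theory $T$, every finitely generated quotient of $\pi_1|\Mod(T)|$ is finite.
\end{prop}
\begin{proof}
This group is the Lascar group of $T$ \cite{ccy}, which is a quotient of a compact Hausdorff group \cite{kpr}. Every finitely generated abstract quotient of a compact Hausdorff group is finite \cite{ns}.
\end{proof}

A \emph{definable simplicial set} $S$ is a simplicial object in the $\emptyset$-definable sets and maps of the theory of real closed fields. It gives a simplicial set $S_R$ for each real closed field $R$. A levelwise finite simplicial set is the special case in which $S_R$ does not depend on $R$. In that case we omit the field from all of the following definitions. Throughout this section $S$ has exactly one vertex. For a nonempty finite linear order $A$, we write $S_R(A)$ for the set of simplices indexed by $A$.

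\begin{Def}
An \emph{$S$-structure} consists of a real closed field $R$, a nonempty linear order $D$, and labels $s_A\in S_R(A)$ for the nonempty finite $A\subseteq D$, compatible with restriction. We regard it as a first-order structure, with function symbols for the coordinates of the labels, or with relation symbols in the levelwise finite case. Let $\cA_S$ be the category of $S$-structures and embeddings.

The theory $T_S$ axiomatizes the $S$-structures with the following extension property. Let $A\subseteq D$ be finite and nonempty, let $Ab=A\sqcup\{b\}$ be a linear order extending $A$, and let $t\in S_R(Ab)$ restrict to $s_A$. Then some element of $D$ realizes this order and this label over $A$.
\end{Def}

Given $Ab$ and a linear order $C\supseteq A$, we order $Cb$ by placing $b$ immediately after its predecessor in $A$, or immediately before $\min A$ if it has none.

\begin{Def}\label{def:ie}
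We say that $S$ has \emph{invariant extensions} if for every $t\in S_R(Ab)$ with $A\neq\emptyset$ there is a rule
\[s\longmapsto t*s\in S_{R'}(Cb),\]
defined for all extensions $R\subseteq R'$, finite $C\supseteq A$, and $s\in S_{R'}(C)$ with $s|A=t|A$, such that:
\begin{enumerate}
\item $t*s$ restricts to $t$ on $Ab$ and to $s$ on $C$;
\item the rule commutes with restriction along order embeddings $C'\to C$ fixing $A$, and with field embeddings over $R$.
\end{enumerate}
\end{Def}

By (2), such a rule also applies to infinite $C$.

\begin{lem}\label{lem:generic}
Suppose that $S$ has invariant extensions.
\begin{enumerate}
\item Every functor from a finite poset to $\cA_S$ has a natural transformation to a functor whose values are models of $T_S$.
\item $T_S$ is complete, and every embedding between its models is elementary. If $S$ is levelwise finite, then $T_S$ is $\omega$-categorical.
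\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $F$ be the functor. Take an index $p$ and an instance $(A,t)$ of the extension property in $F(p)$. For each $q\geq p$, add a point $b$ to $F(q)$ using the rule of $t$, and leave the other values unchanged. By Definition \ref{def:ie}(2) this is again a functor, and $F$ maps to it. Iterate transfinitely, taking unions at limit stages, until all instances are satisfied.

(2) Between two $\aleph_1$-saturated models, consider isomorphisms of pairs $(R_0,A)$, where $R_0$ is a countable real closed subfield and $A$ is a finite, possibly empty, set whose labels lie in $R_0$. Such isomorphisms exist, and they form a back-and-forth system. Indeed, field elements can be added by quantifier elimination for real closed fields. To add a point $b$, first add the coordinates of the label of $Ab$, and then use the extension property. If $A=\emptyset$, use instead that $S$ has one vertex. So all such isomorphisms between models are elementary, which gives the first two claims. Without the field, the same argument applies to any two countable models.
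\end{proof}

\begin{prop}\label{prop:realize}
Suppose that $S$ has invariant extensions.
\begin{enumerate}
\item If every field embedding induces a weak equivalence $S_R\to S_{R'}$, then $|\Mod(T_S)|\simeq S_R$. In particular $|\Mod(T_S)|\simeq S$ if $S$ is levelwise finite.
\item Let $S$ be levelwise finite and let $S'\subseteq S$ be a simplicial subset. Suppose that for each model $M$ of $T_S$, the simplicial complex $\Gamma(M)$ of finite subsets with label in $S'$ is contractible. Then $S'\to S$ is a weak equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\cM=\Mod(T_S)$. By Lemmas \ref{lem:poset} and \ref{lem:generic}, $\cM\to\cA_S$ is a weak equivalence. So is $A\downarrow\cM\to A\downarrow\cA_S$ for each $A\in\cA_S$, and hence $A\downarrow\cM$ is contractible.

(1) Fix $R$. The category of finite structures over $R$ is the category of simplices of $S_R$ with injective maps, which is weakly equivalent to $S_R$. Its inclusion into the category of all structures over $R$ is a weak equivalence by Theorem A, because the nonempty finite subsets of a structure form a directed poset. Now $\cA_S$ is the Grothendieck construction of these categories over the category of real closed fields. The latter has an initial object, and all transition functors are weak equivalences. The claim follows from Theorem B.

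(2) Let $\cF'\subseteq\cF$ be the categories of finite structures for $S'$ and $S$. Consider the comma category $\cF'\downarrow\cM$. Its projection to $\cF'$ is a fibration with contractible fibers $A\downarrow\cM$. Its projection to $\cM$ is an opfibration whose fibers are equivalent to the face posets of the complexes $\Gamma(M)$. Both projections are therefore weak equivalences. The same holds for $\cF$, so $\cF'\to\cF$ is a weak equivalence.
\end{proof}

\begin{lem}\label{lem:lift}
Let $S$ have invariant extensions. Let $S_R\to K$ be maps to a fixed simplicial set, natural in $R$, which in each degree are given by a finite definable partition. Let $K'\to K$ be a Kan fibration as in Fact \ref{fact:minimal}. Then $S\times_KK'$ is a definable simplicial set with one vertex and with invariant extensions. It is levelwise finite if $S$ is.
\end{lem}
\begin{proof}
Only the rule needs proof. The rule of $S$ gives a simplex $\Delta^{Cb}\to K$. We lift it to $K'$ by induction on $|C\setminus A|$. For $C=A$ the lift is given. Otherwise, compatible lifts are already defined on
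\[L=\Delta^C\cup\bigcup_{c\in C\setminus A}\Delta^{Cb\setminus\{c\}}\subseteq\Delta^{Cb}.\]
Each of these faces contains the nonempty set $A$. So $L$ is a cone, and the inclusion is anodyne. Choose a filler which depends only on the order type of $(Cb,A,b)$, the simplex of $K$, and the lift on $L$. The resulting rule commutes with restrictions and field embeddings by construction.
\end{proof}

\section{The construction}\label{sec:trees}

A \emph{symmetric set} will mean a presheaf $Y$ of finite sets on the category of nonempty finite sets and all maps, with a single element on singletons. We put $Y(\emptyset)=*$. An element is \emph{constant} if it is pulled back from a singleton. We regard $Y$ also as a simplicial set. This simplicial set is weakly equivalent to the category of elements of $Y$ by Theorem A, since the simplicial set $[n]\mapsto D^{n+1}$ is contractible for $D\neq\emptyset$.

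Invariant extensions for symmetric sets are defined as in Definition \ref{def:ie}, with sets and injections in place of linear orders and order embeddings. They give invariant extensions for the underlying simplicial set.

\begin{Def}[Decorations]
Fix a symmetric set $Y$ and an integer $r\geq0$. For a nonempty finite set $D$ put
\[N_Y(D)=\prod_{d\in D}Y(D\setminus\{d\}).\]
Let $N(D)=N_Y(D)$ if $|D|\neq3$. If $|D|=3$, let $N(D)$ consist of $N_Y(D)$ together with \emph{special} elements, which are pairs of an index $i\in\{1,\dots,r\}$ and a linear order on $D$. Since $N(D)$ is a point for $|D|\leq2$, both $N_Y$ and $N$ are presheaves on the category $I$ of nonempty finite sets and injections.
\end{Def}

\begin{Def}[Decorated trees]
An element of $F_r(Y)(D)$ is an isomorphism class of the following data:
\begin{enumerate}
\item a finite tree, each of whose vertices is either \emph{plain} or \emph{decorated};
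\item a map from $D$ to the plain vertices, such that every vertex outside its image has valence at least $3$;
\item for each decorated vertex, an element of $N$ on its set of edges.
\end{enumerate}
To pull back along $D'\to D$, pass to the subtree spanned by the image of $D'$, restrict the decorations, and erase the vertices of valence $2$ outside that image. This makes $F_r(Y)$ a symmetric set.
\end{Def}

A vertex has valence at most $|D|$. So the values of $F_r(Y)$ on sets of size at most $n$ depend only on the values of $Y$ on sets of size less than $n$.

\begin{lem}\label{lem:treeie}
If $Y$ has invariant extensions over all nonempty sets of size less than $n$, then $F_r(Y)$ has invariant extensions over all nonempty sets of size at most $n$.
\end{lem}
\begin{proof}
Let $t_A,t_{Ab},t_C$ be the trees of $A,Ab,C$. Each vertex of $t_A$ is a vertex of $t_C$, and each edge of $t_A$ is a path in $t_C$. There are three cases.

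If $b$ lies at a vertex of $t_A$, put it at the same vertex of $t_C$.

Suppose that $t_{Ab}$ subdivides an edge of $t_A$ by a new vertex, which is either the position of $b$ or a trivalent vertex with a leaf for $b$. Fix an end $v$ of this edge. Make the same insertion, with the same decoration if there is one, on the first edge of the corresponding path from $v$ in $t_C$.

Finally, suppose that $b$ is a new leaf at a vertex $v$ of $t_A$. Attach it to $v$ in $t_C$. If $v$ is decorated, we must extend its decoration. Let $A_v\subseteq C_v$ be its sets of edges in $t_A$ and $t_C$, so that $3\leq|A_v|\leq|A|$. Call the new edge $b$, and fix $a\in A_v$. The decoration $(y_d)$ on $A_vb$ is not special, and hence neither is the decoration $(z_d)$ on $C_v$. Define the component at $d$ of the new decoration as follows.
\begin{itemize}
\item For $d\in A_v$, it is $y_d*z_d$, formed in $Y$ over $A_v\setminus\{d\}$.
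\item For $d\in C_v\setminus A_v$, it is the pullback of $z_d$ along the retraction sending $b$ to $a$.
\item For $d=b$, it is the pullback of $y_b$ along the retraction sending $C_v\setminus A_v$ to $a$.
\end{itemize}
In each case the result restricts to $t_{Ab}$ and $t_C$, and the rule commutes with shrinking $C$.
\end{proof}

\begin{lem}\label{lem:treetype}
If $Y$ has invariant extensions, then
\[F_r(Y)\simeq\Sigma Y\vee\Sigma\RP^\infty\vee\bigvee_{i=1}^rS^2.\]
\end{lem}
\begin{proof}
Put $S=F_r(Y)$. It has invariant extensions by Lemma \ref{lem:treeie}.

\emph{Step 1: reduction to spiders.} Call a tree a \emph{spider} if it has at most one decorated vertex and no plain vertex of valence $\geq3$. Spiders form a symmetric subset $S'\subseteq S$. We check the hypothesis of Proposition \ref{prop:realize}(2).

By the extension property, a model $M$ is the directed union of its finite subsets $B$ such that every plain vertex of $t_B$ is in the image of $B$ and no two decorated vertices are adjacent. We show that $\Gamma(B)$ is contractible by induction on the size of $t_B$. Note that whether a subset of $B$ lies in $\Gamma(B)$ depends only on the subtree of $t_B$ that it spans.

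If no plain vertex has valence $\geq2$, then $t_B$ is a spider and $\Gamma(B)$ is a simplex. Otherwise choose $p\in B$ at such a vertex, and split $t_B$ there into two proper subtrees. This gives $B=B_1\cup B_2$ with $B_1\cap B_2=\{p\}$, where the induction hypothesis applies to each $B_i$. A simplex contained in neither $B_i$ has the vertex of $p$ in its span, so it lies in the star of $p$. Thus $\Gamma(B)$ is obtained from the star of $p$ by gluing on each $\Gamma(B_i)$ along the star of $p$ in $\Gamma(B_i)$. All these complexes are contractible, so $\Gamma(B)$ is. Hence $S'\simeq S$.

\emph{Step 2: reduction to decorations.} Let $S'_0\subseteq S'$ consist of the paths, that is, of the spiders with no decorated vertex. It is the quotient of the symmetric set of total preorders by reversal. Total preorders form a contractible symmetric set, since one can adjoin a new largest element. The fixed set of reversal is a point. By the equivariant Whitehead theorem, $S'_0$ is contractible.

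Let an element of $U(D)$ consist of a partition of $D$ into \emph{legs}, a total preorder on each leg, and an element of $N$ on the set of legs. Let $U_{\leq2}$ be the part with at most two legs. Join the legs at a center, using the preorders as distance from the center, and erase the center if there are at most two legs. This defines a map $U\to S'$ which sends $U_{\leq2}$ into $S'_0$ and is a bijection between the complements. Therefore $S'=U\cup_{U_{\leq2}}S'_0\simeq U/U_{\leq2}$.

Let $\cN$ be the category of elements of $N$, and let $\cN_{\leq2}$ be the full subcategory on sets of size at most $2$. Taking the set of legs is a functor $\pi$ from the category of elements of $U$ to $\cN$. It has a section $s$, given by singleton legs. Adding a new innermost element to each leg is an endofunctor $\Phi$, with natural transformations $\id\to\Phi\leftarrow s\pi$. All of these preserve the number of legs. Hence $S\simeq\cN/\cN_{\leq2}$.

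\emph{Step 3: the decorations.} The nerve of $\cN$ is the union along $\cN_{\leq2}$ of the category of elements $\cN_Y$ of $N_Y$ and of $r$ further categories. Each of these adds to $\cN_{\leq2}$, up to equivalence, one object of size $3$ with no nontrivial automorphisms. Its proper subobjects form a circle, so it contributes a wedge summand $S^2$ to the quotient.

We have $\cN_{\leq2}\simeq\RP^\infty$ by \cite[Example 5.2]{cy}. Its inclusion in $\cN_Y$ factors through the decorations with constant components. These form a copy of $I$, which is contractible. So $\cN_Y/\cN_{\leq2}\simeq\cN_Y\vee\Sigma\RP^\infty$, and it remains to show that $\cN_Y\simeq\Sigma Y$.

Consider the simplicial presheaf on $I$ given by
\[N^k(D)=\prod_{d\in D}Y\big((D\setminus\{d\})\sqcup[k]\big).\]
For fixed $k$, its category of elements is contractible. Indeed, we can functorially add a point $b$ to $D$, pulling back each old component along $b\mapsto0\in[k]$ and taking the component at $b$ to be constant. This endofunctor receives natural transformations from the identity and from a constant functor. Therefore $\hocolim_DN^\bullet(D)$ is contractible.

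If $A\neq\emptyset$, the augmentation $Y(A\sqcup[\bullet])\to Y(A)$ has an extra degeneracy, given by repeating a fixed point of $A$. So $N^\bullet(D)\to N_Y(D)$ is a weak equivalence for $|D|\geq2$. For $|D|=1$ it is the map $Y\to*$. Let $h$ be the presheaf on $I$ represented by a singleton. Then $N_Y$ is the objectwise homotopy pushout of $h\leftarrow Y\times h\to N^\bullet$. Taking homotopy colimits over $I^{\mathrm{op}}$ shows that $\cN_Y$ is the homotopy pushout of $*\leftarrow Y\to*$.
\end{proof}

\begin{prop}\label{prop:wedge}
Let $r_2,r_3,\dots$ be natural numbers, and put $V=\bigvee_{n\geq2}\bigvee_{i=1}^{r_n}S^n$. There are a simply connected, levelwise finite simplicial set $S$, with one vertex and with invariant extensions, and a map $V\to S$ which is an isomorphism on rational homology.
\end{prop}
\begin{proof}
By recursion on the size of finite sets, there are symmetric sets $Y_n$, for $n\geq2$, with $Y_n=F_{r_n}(Y_{n+1})$. By Lemma \ref{lem:treeie} and induction on the size of the base, they all have invariant extensions. By Lemma \ref{lem:treetype} they are simply connected, and for every $k\geq2$,
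\[Y_2\simeq\bigvee_{n=2}^k\Big(\Sigma^{n-1}\RP^\infty\vee\bigvee_{i=1}^{r_n}S^n\Big)\vee\Sigma^{k-1}Y_{k+1}.\]
The last summand is $k$-connected. So $\tilde H_n(Y_2;\QQ)$ has dimension $r_n$ and a basis of spherical classes. Take $S=Y_2$.
\end{proof}

\begin{thm}\label{thm:wedge}
Let $X$ be an admissible space with a rational equivalence $X\to V$, where $V$ is a wedge of spheres as in Proposition \ref{prop:wedge}. Then $X$ is realized by an $\omega$-categorical theory.
\end{thm}
\begin{proof}
The composite $X\to V\to S$ is a rational equivalence by Fact \ref{fact:serre}. Represent it by a fibration $S'\to S$ as in Fact \ref{fact:minimal}. By Lemma \ref{lem:lift}, $S'$ is levelwise finite, has one vertex, and has invariant extensions. By Lemma \ref{lem:generic} and Proposition \ref{prop:realize}, $T_{S'}$ is $\omega$-categorical and realizes $S'\simeq X$.
\end{proof}

\begin{cor}\label{cor:susp}
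The suspension of every finite connected CW complex is realized by an $\omega$-categorical theory.
\end{cor}
\begin{proof}
Let $Y$ be the complex. The group $\tilde H^n(\Sigma Y;\QQ)$ has a basis of classes induced by maps $\Sigma Y\to S^n$. For odd $n$ this is Fact \ref{fact:serre}. For even $n$, apply that fact to $Y$ and suspend. Adding these maps with the comultiplication of $\Sigma Y$ gives a map to a wedge of spheres which is an isomorphism on rational homology. Apply Fact \ref{fact:serre} and Theorem \ref{thm:wedge}.
\end{proof}

\section{Eilenberg--Mac Lane spaces}

Fix natural numbers $r_2,r_3,\dots$ and take $S$ from Proposition \ref{prop:wedge}. For an abelian group $\Lambda$, define simplicial abelian groups using normalized cocycles and cochains:
\[K(\Lambda)_k=\prod_{n\geq2}Z^n(\Delta[k];\Lambda^{r_n}),\qquad E(\Lambda)_k=\prod_{n\geq2}C^{n-1}(\Delta[k];\Lambda^{r_n}).\]
Only finitely many factors are nonzero in each degree. We have $K(\Lambda)=\prod_nK(\Lambda^{r_n},n)$. The group $E(\Lambda)$ is contractible, and the coboundary $\delta:E(\Lambda)\to K(\Lambda)$ is a Kan fibration. Choose a map $c:S\to K(\ZZ)$ whose components are integral cocycles forming a basis of $\tilde H^*(S;\QQ)$.

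For a real closed field $R$, let $\cO\subseteq R$ be the ring of elements bounded in absolute value by an integer. Let $(P_R)_k$ be the set of $R$-valued probability measures on the finite set $S_k$. Under pushforward of measures, $P$ is a definable simplicial set with one vertex. Extend $c$ linearly to a map $c:P_R\to K(\cO)$.

\begin{lem}\label{lem:measures}
$P$ has invariant extensions, and $c:P_R\to K(\cO)$ is a weak equivalence for every $R$.
\end{lem}
\begin{proof}
Let $\mu$ on $S(Ab)$ and $\nu$ on $S(C)$ have the same marginal $\rho$ on $S(A)$. Define $\mu*\nu$ by giving mass $\mu(t)\nu(s)/\rho(u)$ to $t*s$ whenever $t|A=s|A=u$ and $\rho(u)\neq0$. This has marginals $\mu$ and $\nu$. It commutes with restriction because the rule of $S$ does, and it commutes with field embeddings.

Since $\cO$ is a $\QQ$-vector space, $c$ induces a weak equivalence $\tilde\cO[S]\to K(\cO)$. It remains to show that $P_R\to\tilde\cO[S]$ is a weak equivalence. We use Elliott's theorem \cite{elliott}: any finite set of nonnegative elements of a totally ordered abelian group lies in the $\NN$-span of finitely many $\ZZ$-linearly independent positive elements.

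Consider independent families $e=(e_j)$ of positive elements of $\cO$ with $1=\sum_jL_je_j$ for integers $L_j\geq1$. Given finitely many $x_i\in\cO_{\geq0}$ and an integer $L\geq1$, choose an integer $k\geq x_i$ for all $i$. Apply Elliott's theorem to the elements $x_i$, $k-x_i$ and $1/L$. Discard the $e_j$ which do not occur in $1/L$. They do not occur in $k$, and hence not in any $x_i$. This gives a family whose $\NN$-span contains the $x_i$ and for which all $L_j\geq L$. So the $\NN$-spans of these families form a directed system with union $\cO_{\geq0}$, and for each $L$ the families with all $L_j\geq L$ are cofinal.

By independence, the probability measures with values in the $\NN$-span of $e$ form the simplicial set $\prod_j\SP^{L_j}(S)$. Thus $P_R\to\tilde\cO[S]$ is the directed colimit of the maps
\[\prod_j\SP^{L_j}(S)\longrightarrow\prod_j\tilde\ZZ[S].\]
It is a weak equivalence by Fact \ref{fact:sp}.
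\end{proof}

\begin{lem}\label{lem:integral}
There is a definable simplicial set $Z$, with one vertex and with invariant extensions, together with natural weak equivalences $z:Z_R\to K(\ZZ)$ which in each degree are given by a finite definable partition.
\end{lem}
\begin{proof}
Put
\[Z_R=P_R\times_{K(\cO/\ZZ)}E(\cO/\ZZ).\]
For a cochain $\beta$ with values in $\cO/\ZZ$, let $\tilde\beta$ be its lift with values in $[0,1)$. This lift commutes with the simplicial operators. A simplex of $Z_R$ is thus a pair $(\mu,\beta)$ such that
\[z(\mu,\beta)=c(\mu)-\delta\tilde\beta\]
is integral. In each degree this expression is bounded by an integer independent of $R$. So $Z$ is definable, and $z$ takes finitely many values, each on a definable set.

Since $\delta$ is a Kan fibration, Lemma \ref{lem:measures} shows that
\[Z_R\longrightarrow K(\cO)\times_{K(\cO/\ZZ)}E(\cO/\ZZ)\]
is a weak equivalence. The target is isomorphic to $K(\ZZ)\times E(\cO/\ZZ)$ by $(x,\beta)\mapsto(x-\delta\tilde\beta,\beta)$. Hence $z$ is a weak equivalence.

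For invariant extensions, repeat the induction in the proof of Lemma \ref{lem:lift} for the fibration $Z_R\to P_R$. We need fillers along $L\subseteq\Delta^{Cb}$ which commute with field embeddings. The relative cochain complex $C^*(\Delta^{Cb},L;\ZZ)$ is bounded, free and acyclic, so it has a contraction $h$. Given $\beta$ on $L$, let $\beta_0$ be its extension by zero. Then $\beta_0+h(c(\mu)-\delta\beta_0)$, computed modulo $\ZZ$, is such a filler.
\end{proof}

\begin{thm}\label{thm:em}
Let $X$ be a connected space with finitely generated homotopy groups. Suppose that the Hurewicz map $\pi_n(X)\otimes\QQ\to H_n(X;\QQ)$ is injective for all $n\geq2$. Then $X$ is realized if and only if $\pi_1(X)$ is finite. In that case it is realized by a countable theory.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop:obstruction}. Suppose that $\pi_1(X)$ is finite, so that the homology groups of $X$ are finitely generated. Let $r_n$ be the rank of $\pi_n(X)$. By hypothesis there are $r_n$ classes in $H^n(X;\ZZ)$ which restrict to a basis of the dual of $\pi_n(X)\otimes\QQ$. Together these classes define a rational equivalence $X\to K(\ZZ)$.

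Represent it by a fibration $K'\to K(\ZZ)$ as in Fact \ref{fact:minimal}. By Lemmas \ref{lem:lift} and \ref{lem:integral}, $Z'=Z\times_{K(\ZZ)}K'$ has one vertex and invariant extensions. The projection $Z'_R\to K'$ is a weak equivalence, natural in $R$. By Proposition \ref{prop:realize}, $T_{Z'}$ realizes $K'\simeq X$.
\end{proof}

\begin{cor}\label{cor:groups}
Let $G_1,G_2,\dots$ be finitely generated groups, with $G_n$ abelian for $n\geq2$. There is a complete theory $T$ with $\pi_n|\Mod(T)|\cong G_n$ for all $n$ if and only if $G_1$ is finite.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:obstruction}, and apply Theorem \ref{thm:em} to $\prod_nK(G_n,n)$.
\end{proof}

\section{Retracts}

Recall that a graph is \emph{chordal} if it has no induced cycle of length at least $4$. Call a nonempty set of vertices \emph{convex} if it contains every induced path between two of its elements. We use three standard facts about a finite connected chordal graph. Its clique complex is contractible. It is the intersection graph of a family of subtrees of a finite tree \cite{gavril}. Every proper convex subset can be enlarged to a convex set by adding one vertex \cite{fj}.

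Fix a finite connected simplicial complex $X$ with $m\geq2$ vertices, and order these vertices. We use them as colors.

\begin{Def}
For a simplex $\sigma$ of $X$, define a colored graph $M_\sigma=\bigcup_kM_\sigma^k$ as follows. The graph $M^0_\sigma$ is the complete graph on the vertices of $\sigma$, each colored by itself. To obtain $M_\sigma^{k+1}$, consider each nonempty clique $\tau$ of $M^k_\sigma$ and each color $w$ which does not occur in $\tau$ and spans a simplex of $X$ with the colors of $\tau$. Add a vertex $(k,\tau,w)$ of color $w$, joined to the vertices of $\tau$. We call these its \emph{parents}.
\end{Def}

The graph $M_\sigma$ is connected and chordal, and each clique is colored bijectively by a simplex of $X$. Every color occurs. If $\sigma\subseteq\sigma'$, then $M_\sigma\subseteq M_{\sigma'}$.

\begin{lem}\label{lem:homog}
All $M_\sigma$ are isomorphic to one colored graph $\UU$. Expand $\UU$ by any family of $\Aut(\UU)$-invariant relations, and transport these to each $M_\sigma$. Then the inclusions $M_\sigma\subseteq M_{\sigma'}$ are elementary.
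\end{lem}
\begin{proof}
A nonempty set $H$ closed under parents is convex. Indeed, suppose that an induced path between elements of $H$ leaves $H$, and take a vertex $v\notin H$ on it which was added at the latest stage. Neither of its two neighbors on the path has $v$ as a parent. So both are parents of $v$, or all three vertices have stage $0$. In either case the two neighbors are adjacent, a contradiction. In particular $M_\sigma^k$ is convex in $M_{\sigma'}$ for $\sigma\subseteq\sigma'$.

We claim that the color-preserving isomorphisms $f:H\to H'$ between finite convex subsets of any two graphs $M_\sigma,M_{\sigma'}$ form a back-and-forth system. We can pass from $H$ to any $M_\sigma^k\supseteq H$ through convex sets, one vertex at a time. So suppose that $H\cup\{v\}$ is convex. The neighbors of $v$ in $H$ form a nonempty clique $\tau$. Choose $l$ with $H'\subseteq M^l_{\sigma'}$, and send $v$ to $v'=(l,f(\tau),w)$, where $w$ is the color of $v$. The set $M^l_{\sigma'}\cup\{v'\}$ is convex, and an induced path inside it which starts at $v'$ continues to $f(\tau)\subseteq H'$. So $H'\cup\{v'\}$ is convex, which proves the claim.

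Thus the graphs are isomorphic, and an inclusion $M_\sigma\subseteq M_{\sigma'}$ agrees with an isomorphism on each finite set. It is therefore elementary in every invariant expansion.
\end{proof}

We next choose a path between any two vertices $x\neq y$ of $\UU$. A \emph{cut} is a minimal set of vertices meeting every path from $x$ to $y$. For cuts, write $\Sigma\leq\Sigma'$ if every path from $x$ to a vertex of $\Sigma'$ meets $\Sigma$. These notions can be computed in any finite convex set $H$ containing $x$ and $y$.

Represent $H$ by subtrees $\cT_v$ of a finite tree. For an edge $e$ of the tree put $V_e=\{v:e\subseteq\cT_v\}$. We may assume that each $v\in H$ has a leaf $t_v$ whose edge $e$ satisfies $V_e=\{v\}$. For $e$ on the segment $[t_x,t_y]$, the set $V_e$ meets every path from $x$ to $y$. Conversely, a choice of one vertex from each such $V_e$ is a walk from $x$ to $y$. So the cuts are the minimal sets among these $V_e$. We also have
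\[V_e\cap V_{e''}\subseteq V_{e'}\quad\text{whenever $e'$ lies between $e$ and $e''$.}\tag{$*$}\]
Hence the cuts occur along $[t_x,t_y]$ in a well-defined linear order, from $\{x\}$ to $\{y\}$. The two observations about paths and walks, applied to initial segments, show that this order is $\leq$. Each cut is a clique, so it has at most $m$ elements.

Distinct vertices $u\in V_e$ and $v\in V_{e''}$ of consecutive cuts are adjacent. Otherwise some $e'$ between $e$ and $e''$ has $u,v\notin V_{e'}$. The set $V_{e'}$ contains a cut, and by $(*)$ and minimality that cut is $V_e$ or $V_{e''}$, a contradiction.

\begin{Def}[Canonical paths]
The \emph{lifetime} of a vertex is the interval of cuts containing it. For each lifetime which is maximal under inclusion, choose the vertex of least color with that lifetime. List the chosen vertices in the order of their lifetimes. Consecutive lifetimes overlap or abut, so we obtain a path $\gamma(x,y)$ from $x$ to $y$.
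\end{Def}

The construction commutes with $\Aut(\UU)$. If $x$ and $y$ are adjacent, then $\gamma(x,y)$ is the edge between them. For finite $A\subseteq\UU$ with $|A|\geq2$, let $G(A)$ be the union of the paths $\gamma(x,y)$ with $x,y\in A$.

\begin{lem}\label{lem:bounded}
The number of vertices of $G(A)$ which lie on a cycle or have degree different from $2$ is bounded in terms of $|A|$ and $m$.
\end{lem}
\begin{proof}
Put $n=|A|$, and represent a finite convex set containing $A$ as above. Let $\cS$ be the subtree spanned by the leaves $t_x$ for $x\in A$. It has at most $2n$ vertices of valence different from $2$, and they divide it into at most $2n$ arcs. Call $v$ \emph{exceptional} if $\cT_v$ contains one of these vertices. There are at most $2nm$ exceptional vertices. Any other $\cT_v$ meets $\cS$ within the interior of a single arc, if at all.

Fix an arc $\alpha$. Call $V_e$ an \emph{inner cut} of $\alpha$ if $e\subseteq\alpha$, the set $V_e$ has no exceptional vertex, and it is minimal among the $V_{e'}$ with $e'\subseteq\alpha$. For each pair $x,y\in A$ with $\alpha\subseteq[t_x,t_y]$, these are exactly the cuts along $\alpha$ with no exceptional vertex. They are consecutive, since the subtree of an exceptional vertex which meets $\alpha$ reaches an end of $\alpha$. If there are any, let $V_{e^-}$ and $V_{e^+}$ be the first and the last.

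Call a vertex \emph{$\alpha$-regular} if it lies in an inner cut of $\alpha$ but in neither $V_{e^-}$ nor $V_{e^+}$. Whether such a vertex is chosen depends only on the inner cuts. Every other chosen vertex has a lifetime which starts no later than $V_{e^-}$ or ends no earlier than $V_{e^+}$. The chosen lifetimes are pairwise incomparable under inclusion. So the chosen $\alpha$-regular vertices form a subpath $\gamma_\alpha$ of $\gamma(x,y)$, the same for all pairs with $\alpha\subseteq[t_x,t_y]$.

A vertex of $\gamma(x,y)$ which is regular for no arc lies in a first or last inner cut, or in a cut containing an exceptional vertex $z$. In the latter case, by maximality, its lifetime contains an endpoint of the lifetime of $z$. So $\gamma(x,y)$ has at most $4nm+4nm^2$ such vertices.

It now suffices to show that the interior vertices of $\gamma_\alpha$ have degree $2$ and lie on no cycle. Suppose that $\gamma_\alpha$ is nonempty. Then $V_{e^-}\cap V_{e^+}=\emptyset$, again by maximality. Remove from $\cS$ the open segment between $e^-$ and $e^+$, leaving two subtrees $\cS^-\supseteq e^-$ and $\cS^+\supseteq e^+$. Call $v$ \emph{left} if $\cT_v$ contains an edge of $\cS^-$, and \emph{right} if it contains an edge of $\cS^+$. No vertex is both, and an $\alpha$-regular vertex is neither. Up to reversal, a path $\gamma(x,y)$ with $\alpha\subseteq[t_x,t_y]$ consists of left vertices, then $\gamma_\alpha$, then right vertices. Every other $\gamma(x,y)$ is entirely left or entirely right. So the interior vertices of $\gamma_\alpha$ have degree $2$, and its edges are bridges of $G(A)$.
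\end{proof}

Let $\cC$ be the poset of nonempty cliques of $\UU$. Let $\cL$ be the poset of nonempty subpaths of canonical paths, ordered by inclusion of subgraphs. The poset $\cE$ of vertices and edges is downward closed in both. Let $\cP=\cC\cup_\cE\cL$, with no further order relations. Its nerve is the corresponding pushout of nerves.

\begin{lem}\label{lem:contr}
Every set of $k$ elements of $\cP$ lies in a contractible subposet whose size is bounded in terms of $k$ and $m$.
\end{lem}
\begin{proof}
Choose a set $A$ of bounded size containing the vertices of the given cliques, the endpoints of the given paths, and the endpoints of canonical paths containing them. Decompose $G(A)$ into blocks, that is, into bridges and maximal $2$-connected subgraphs. Replace each block by the clique complex of the subgraph of $\UU$ induced on its vertices. These induced subgraphs are connected and chordal. The resulting complex $C$ is a tree of contractible complexes glued at points, so it is contractible.

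Let $B$ consist of $A$ and the vertices counted in Lemma \ref{lem:bounded}. Let $\cP_0\subseteq\cP$ consist of the simplices of $C$ with vertices in $B$, and the subpaths with endpoints in $B$ of the paths $\gamma(x,y)$ for $x,y\in A$. This poset has bounded size and contains the given elements.

The space $C$ is a regular CW complex whose cells are its simplices on $B$ and the paths in $G(A)$ which meet $B$ exactly in their two endpoints. Each such path is a subpath of some $\gamma(x,y)$, because its interior vertices have degree $2$ and are not in $A$. So the face poset of this CW complex is contained in $\cP_0$. The cells below any element of $\cP_0$ form a simplex or an interval. By Theorem A, $\cP_0\simeq C$.
\end{proof}

\begin{thm}\label{thm:retract}
A finite connected CW complex is a homotopy retract of $|\Mod(T)|$ for some complete theory $T$ if and only if its fundamental group is finite. In that case $T$ can be taken countable.
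\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop:obstruction}. For sufficiency, we may assume that the complex is a simplicial complex $X$ as above. It is admissible, by Fact \ref{fact:serre} applied to its universal cover.

Take $W\to X$ from Lemma \ref{lem:W}. Since this map is surjective on $\pi_1$, the inclusion of the $1$-skeleton lifts up to homotopy to a simplicial map $j:\sd X^{(1)}\to W$. The pushout
\[X'=\sd X\cup_{\sd X^{(1)}}W\]
is levelwise finite, and $\sd X\to X'$ has a homotopy retraction.

The coloring gives a map $\cC\to\sd X$ which sends $\cE$ to $\sd X^{(1)}$. We extend it to an $\Aut(\UU)$-invariant simplicial map $\phi:\cP\to X'$. Send each path in $\cL$ to its midpoint in the graph $\UU$, and extend affinely over each chain of paths, inside the largest path of the chain. Followed by the coloring and $j$, this is an invariant continuous map $|\cL|\to|W|$ extending the given map on $\cE$. It factors through the realization of the simplicial set $\cL/\Aut(\UU)$. Since $W$ is Kan, the given map on $\cE/\Aut(\UU)$ has a simplicial extension to $\cL/\Aut(\UU)$. This defines $\phi$.

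An element of $\cC$ is coded by an $m$-tuple of vertices. An element of $\cL$ is coded by its endpoints and those of a canonical path containing it. Expand $\UU$ by the invariant relations which describe, in these codes, the poset $\cP$ and the finitely many fibers of $\phi$ in each degree. Let $T$ be the complete theory of this expansion. Each model $M$ of $T$ then interprets a poset $\cP(M)$ and a simplicial map $\cP(M)\to X'$, both natural in elementary embeddings.

There are only finitely many posets of bounded size, so for each $k$ the conclusion of Lemma \ref{lem:contr} is a first-order statement. Hence every $\cP(M)$ is contractible. We obtain maps
\[|\Mod(T)|\xleftarrow{\ \simeq\ }\hocolim_{M\in\Mod(T)}\cP(M)\longrightarrow X'.\]
By Lemma \ref{lem:homog}, $\sigma\mapsto M_\sigma$ is a functor from the face poset of $X$ to $\Mod(T)$. The inclusions $\sd\,\sigma\subseteq\cP(M_\sigma)$ give a map from $\hocolim_\sigma\sd\,\sigma$ to the middle term. Its composite with the map to $X'$ is the canonical weak equivalence $\hocolim_\sigma\sd\,\sigma\to\sd X$, followed by $\sd X\to X'$. Composing further with the retraction of $X'$ shows that $X$ is a homotopy retract of $|\Mod(T)|$.
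\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Finite homotopy groups]
Taking $V$ to be a point in Theorem \ref{thm:wedge}, every connected space with finite homotopy groups is realized by an $\omega$-categorical theory. For the standard model $S$ of $K(\ZZ/2,2)$, an $S$-structure is a linear order with a set of triples, an even number of which lie in any four-element subset. So the theory of the generic ordered two-graph has classifying space $K(\ZZ/2,2)$.
\end{eg}

\begin{eg}[Spheres and homology]
The sphere $S^n$ with $n\geq1$ is realized if and only if $n\geq2$, by Corollary \ref{cor:susp} and Proposition \ref{prop:obstruction}. In particular, the theorem of \cite{cy} does not hold verbatim for elementary classes. Corollary \ref{cor:susp} also applies to finite wedges of simply connected Moore spaces of finitely generated groups. So every finite sequence of finitely generated abelian groups is the homology, in degrees $2,3,\dots$, of an $\omega$-categorical theory.
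\end{eg}

\begin{eg}[Lie groups]
Let $G$ be a compact connected Lie group. Both $G$ and $BG$ satisfy the Hurewicz hypothesis of Theorem \ref{thm:em}. So $BG$ is realized, and $G$ is realized if and only if it is semisimple. The case $BS^1=\mathbb{CP}^\infty$ is the homotopy type found in \cite{cy2}.
\end{eg}

We close with the case of Question \ref{q:main} which our results bring closest to an answer.

\begin{question}\label{q:open}
Is every finite connected complex with finite fundamental group realized?
\end{question}

The answer is positive after one suspension by Corollary \ref{cor:susp}, and up to retracts by Theorem \ref{thm:retract}. We have not computed the classifying space of the theory in the latter proof, and we expect long canonical paths to contribute extra homology to it. For classifying spaces of finite monoids, the corresponding question for simply connected complexes was recently answered positively by Ben-Bassat \cite{bb}. We do not know how to transfer that result, since nerves of monoids need not have amalgamation.

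\end{document}
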